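\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,paralist,times,booktabs,amsmath,amssymb,framed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\smallskip}
\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1. }}{\hfill$\Box$\smallskip}
\newenvironment{reminder}[1]{\smallskip\noindent{\bf Reminder of #1 }\em}{\smallskip}

\def\P{{\sf P}}
\def\NP{{\sf NP}}
\def\NEXP{{\sf NEXP}}
\def\poly{\text{\rm poly}}
\def\Ppoly{\P/\poly}
\def\eps{\varepsilon}
\def\bits{\{0,1\}}

\title{Almost-Natural Proofs Are Unavoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
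\maketitle

\begin{abstract}
A Natural Proof supplies a property of Boolean functions that is constructive, large, and useful. Williams showed that $\NEXP\not\subset\Ppoly$ is equivalent to the existence of a useful property that is constructive with logarithmic advice. His property may hold for only a doubly exponentially small fraction of the functions on $n$ variables. We strengthen the equivalence so that it includes essentially all the largeness that cryptography permits.

\smallskip\noindent $\bullet$ \emph{Largeness is almost unavoidable.} For every superpolynomial $q(n)$, however slowly growing, $\NEXP\not\subset\Ppoly$ if and only if there is a constructive property useful against $\Ppoly$ that holds for a $2^{-q(n)}$ fraction of all functions. This fails for polynomial $q$ if subexponentially hard pseudorandom generators exist.

\smallskip\noindent $\bullet$ \emph{With randomness, such properties exist unconditionally.} The same density and advice can be achieved, with no assumption, by a randomized algorithm for a promise problem.

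\smallskip
The main tool converts any constructive useful property into one that accepts only short strings of nearly maximum circuit complexity. It works at all circuit sizes. For example, a constructive property useful against size $2^{\eps n}$ yields one useful against size $2^n/(2n)$.
\end{abstract}

\section{Introduction}

Razborov and Rudich~\cite{RR97} showed that, if strong pseudorandom generators exist, no property of $n$-variable Boolean functions can be at once
\begin{compactitem}
\item[(a)] \emph{constructive}: decidable in time polynomial in the truth table length $N=2^n$,
\item[(b)] \emph{large}: true of a $2^{-O(n)}$ fraction, or even a $2^{-\poly(n)}$ fraction, of all functions, and
\item[(c)] \emph{useful}: false of the functions with polynomial-size circuits.
\end{compactitem}
A lower bound proof must therefore give up (a) or (b). Williams~\cite{Wil16} showed that (a) cannot be escaped. Allowing the algorithm in (a) to take $O(\log N)$ bits of advice, as we do throughout, he proved that $\NEXP\not\subset\Ppoly$ if and only if a constructive useful property exists.

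That leaves largeness, and the question of how much of it has to go. The property in Williams' theorem is the set of witnesses of an exponential-time computation. It may contain a single function, and padding raises its density only to $2^{-2^{n^{o(1)}}}$. Chow~\cite{Cho11} found much denser properties, which he called \emph{almost-natural}, but he needed either a cryptographic assumption or a non-uniform decision procedure. So it has been possible that $\NEXP\not\subset\Ppoly$ holds while all constructive useful properties are extremely sparse. We rule this out.

\paragraph{NEXP lower bounds are almost natural}
Call $q$ \emph{superpolynomial} if for every $k$ we have $q(n)\ge n^k$ for all large $n$. An example is $n^{\log^\star n}$. As in~\cite{Wil16}, usefulness is required on infinitely many input lengths. Section~\ref{prelims} has the formal definitions.

\begin{theorem}\label{main}
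Let $q$ be superpolynomial. Then $\NEXP\not\subset\Ppoly$ if and only if there is a constructive property of density $2^{-q(n)}$ that is useful against $\Ppoly$. The property can be taken to be decidable in time $2^{n^{o(1)}}$ with $n^{o(1)}$ bits of advice.
\end{theorem}

The condition on $q$ is the right one. Proving Theorem~\ref{main} for any polynomial $q$ would refute the existence of subexponentially hard pseudorandom generators (Proposition~\ref{limit}). Thus an $\NEXP$ lower bound forces a property that reaches all the way to the Natural Proofs barrier. Table~\ref{compare} compares this with earlier results.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
 & Hypothesis & Decided in & $\log(1/\text{density})$\\
\midrule
Williams~\cite{Wil16}, with padding & $\NEXP\not\subset\Ppoly$ & $\P/O(\log N)$ & $2^{n^{o(1)}}$\\
Chow~\cite{Cho11} & strong generators & $\P$ & $2^{\poly(\log n)}$\\
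Chow~\cite{Cho11} & none & $\Ppoly$ & any $n^{\omega(1)}$\\
Theorem~\ref{main} & $\NEXP\not\subset\Ppoly$ & $\P/O(\log N)$ & any $n^{\omega(1)}$\\
Theorem~\ref{uncond} & none & promise-${\sf BPP}/O(\log N)$ & any $n^{\omega(1)}$\\
\bottomrule
\end{tabular}
\caption{Properties useful against $\Ppoly$. Strong generators exclude $n^{O(1)}$ in the last column.}
\label{compare}
\end{table}

Williams removed the advice from his theorem by allowing inputs whose length is not a power of two. That version can be strengthened in the same way. Below, $CC(x)$ is the circuit complexity of the string $x$.

\begin{theorem}\label{noadvice}
$\NEXP\not\subset\Ppoly$ if and only if there is a polynomial-time algorithm $A$, taking no advice, such that the following holds for every superpolynomial $q$ and every $k$. For infinitely many $N$, with $n=\lceil\log N\rceil$, the algorithm accepts at least a $2^{-q(n)}$ fraction of the $N$-bit strings, and each accepted $N$-bit string $x$ has $CC(x)>n^k$.
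\end{theorem}

The equivalence in~\cite{Wil16} covers all \emph{typical} classes, namely the non-uniform classes ${\sf AC}^0$, ${\sf ACC}^0$, ${\sf TC}^0$, ${\sf NC}^1$, ${\sf NC}$ and $\Ppoly$. For the restricted classes our argument leaves one exception, which is that the lower bound might already hold for $\P$.

\begin{corollary}\label{typical}
Let ${\cal C}$ be typical and $q$ superpolynomial. Then $\NEXP\not\subset{\cal C}$ if and only if $\P\not\subset{\cal C}$ or there is a constructive property of density $2^{-q(n)}$ that is useful against $\Ppoly$.
\end{corollary}

\paragraph{Density versus circuit size}
A \emph{size function} is a nondecreasing $s:\mathbb N\to\mathbb N$ with $n\le s(n)\le 2^n/(2n)$ for all large $n$. A non-uniform property can be useful against size $s$ with density about $2^{-s\log s}$, by storing a hard string of length about $s\log s$ and checking that the input begins with it. We obtain this density with logarithmic advice from \emph{any} constructive property useful against somewhat larger circuits.

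\begin{theorem}\label{allsizes}
There is a constant $d$ such that the following holds for every size function $s$ and every $\delta\in(0,1]$. If some constructive property is useful against size $s(\lceil\delta n\rceil)^d$, then some constructive property of density
\[2^{-(1+o(1))\,s(n+1)\log s(n+1)}\]
is useful against size $s(n)$.
\end{theorem}

For instance, $\NEXP\not\subset\Ppoly$ gives density $2^{-(1+o(1))kn^k\log n}$ against size $n^k$, for every $k$. At the top of the range, the theorem amplifies usefulness itself.

\begin{corollary}\label{highend}
If for some $\eps>0$ there is a constructive property useful against size $2^{\eps n}$, then there is one useful against size $2^n/(2n)$.
\end{corollary}

\paragraph{Unconditional almost-natural properties}
The Natural Proofs barrier also applies to \emph{randomized properties}. These are probabilistic algorithms that accept many functions and reject all easy ones, with no promise about the remaining inputs. For them we can drop the hypothesis of Theorem~\ref{main}.

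\begin{theorem}\label{uncond}
For every superpolynomial $q$, there is a randomized property of density $2^{-q(n)}$ that is useful against $\Ppoly$, runs in time $O(\min\{q(n),2^n\})$, and takes $n^{o(1)}$ bits of advice.
\end{theorem}

By Theorem~\ref{main}, proving $\NEXP\not\subset\Ppoly$ is therefore the same task as finding a deterministic $\poly(N)$-time counterpart to this randomized property. There is also an unconditional version of Theorem~\ref{allsizes}.

\begin{theorem}\label{uncond2}
For every size function $s$ and every $\eps>0$, there is a randomized property of density $2^{-(1+o(1))s(n+1)\log s(n+1)}$ that is useful against size $s(n)$, runs in time $\poly(s(n+1))$, and takes $O(s(n+1)^{\eps})$ bits of advice. In particular, some randomized property with $\poly(N)$ running time and $O(N^\eps)$ bits of advice is useful against size $2^n/(2n)$.
\end{theorem}

\section{Preliminaries}\label{prelims}

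Logarithms are in base $2$. Circuits have arbitrary gates of fan-in two and may use the constants $0$ and $1$ at no cost. The size of a circuit is its number of gates. All guarantees about an advice-taking algorithm refer to its behavior on the correct advice. We often use that $x/\log x$ is increasing and at least $\sqrt x$ for $x\ge16$.

\subsection{Truth Tables and Their Descriptions}

We identify a Boolean function with its truth table, listed in lexicographic order. For a nonempty string $y$, let $CC(y)$ be the least size of a circuit on $\lceil\log|y|\rceil$ inputs whose truth table begins with $y$. Setting leading inputs to zero proves the following.

\begin{proposition}\label{prefix}
If $y$ is a nonempty prefix of $z$, then $CC(y)\le CC(z)$.
\end{proposition}

A string $y$ with $|y|\ge2$ is \emph{hard} if $CC(y)>|y|/\log|y|$. We need a decoder that saves one bit on every long string that is not hard, with a little room to spare. The encoding of circuits below is due to Frandsen and Miltersen~\cite{FM05}.

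\begin{lemma}\label{decoder}
There are a constant $L_0\ge16$ and a polynomial-time map $G:\bits^\star\to\bits^\star$, with $|G(p)|=|p|+1$ for all $p$, whose range contains every string $y$ of length $L\ge L_0$ with $CC(y)\le L/(\log L-1)$.
\end{lemma}

\begin{proof}
Let $m=\lceil\log L\rceil$ and $s=\lceil L/(m-2)\rceil\ge L/(\log L-1)$. Take a circuit with $m$ inputs and at most $s$ gates. Write it in postfix notation by a depth-first search from the output, expanding each gate on its first visit and referring to it afterwards by its rank in order of completion. The expression has at most $s$ operators and at most $s+1$ operands. Including a flag bit, an operator takes $5$ bits and an operand takes $1+\lceil\log(s+m+2)\rceil$ bits. For large $L$ we have $s+m+2\le2^{m+1}/m$, so the total length is at most
\[(s+1)\bigl(7+\log(s+m+2)\bigr)\le\Bigl(\frac L{m-2}+2\Bigr)(m+8-\log m)\le L-2.\]
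Append $10\cdots0$ to reach length $L-1$. On an input of length $L-1$, the map $G$ removes this padding and outputs the first $L$ values of the circuit. If the input is malformed or $L<L_0$, it outputs $0^L$.
\end{proof}

Fix this $G$, and write $G^r$ for its $r$-fold iterate. Then $G^r(p)$ has length $|p|+r$ and is computable in time $\poly(|p|+r)$. Call a string \emph{irreducible} if it is outside the range of $G$. Irreducible strings exist at every length, including length zero, and those of length at least $L_0$ are hard.

\paragraph{Natural properties}
A \emph{property} ${\cal P}$ consists of a set ${\cal P}_n\subseteq\bits^{N}$ for each $n$, where $N=2^n$.
\begin{compactitem}
\item ${\cal P}$ is \emph{constructive} if it is decidable in time $\poly(N)$ with $O(\log N)$ bits of advice.
\item ${\cal P}$ has \emph{density} $\gamma(n)$ if $|{\cal P}_n|\ge\gamma(n)2^N$ for all large $n$.
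\item ${\cal P}$ is \emph{useful against size $s(n)$} if, for infinitely many $n$, the set ${\cal P}_n$ is nonempty and all its members have circuit complexity greater than $s(n)$. It is \emph{useful against $\Ppoly$} if it is useful against size $n^k$ for every $k$.
\end{compactitem}
A \emph{randomized property} is a probabilistic advice-taking algorithm on truth tables. Density and nonemptiness refer to the functions it accepts with probability at least $2/3$. Usefulness requires that, on the lengths in question, every function of complexity at most $s(n)$ is accepted with probability at most $1/3$.

We use the following result, which is the case ${\cal C}=\Ppoly$ of Theorems 1.1 and 1.2 of~\cite{Wil16}. See also~\cite{Oli13}.

\begin{theorem}[Williams]\label{williams}
The following are equivalent.
\begin{compactenum}
\item $\NEXP\not\subset\Ppoly$.
\item There is a constructive property useful against $\Ppoly$.
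\item There is a polynomial-time algorithm that, for every $k$ and infinitely many $N$, accepts some $N$-bit string and rejects every $N$-bit $x$ with $CC(x0^{2^n-N})\le n^k$, where $n=\lceil\log N\rceil$.
\end{compactenum}
\end{theorem}

Section~\ref{randomized} also needs efficient PCPs, applied to a fixed universal nondeterministic machine. A \emph{program} is a program for that machine.

\begin{theorem}[\cite{BFLS91,BGHSV05,BV14}]\label{pcp}
There are an integer $a\ge1$ and a probabilistic oracle machine $V$ with the following behavior on each input $(\Pi,u,\tau)$, where $\Pi$ is a program, $u$ is a string, $\tau\ge1$, and $|\Pi|,|u|\le2^\tau$. The machine runs in time $\poly(|\Pi|,|u|,\tau)$, tosses at most $a\tau$ coins, and queries a proof $\pi$ of length $2^{a\tau}$. If $\Pi$ accepts $u$ within $2^\tau$ steps, then some $\pi$ is accepted with probability $1$. Otherwise every $\pi$ is accepted with probability at most $1/3$.
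\end{theorem}

\subsection{Related Work}

\paragraph{Useful properties and NEXP}
Impagliazzo, Kabanets, and Wigderson~\cite{IKW02} derived $\NEXP\not\subset\Ppoly$ from useful properties without largeness, and Williams~\cite{Wil16} proved the equivalence. Both papers give a nondeterministic computation the number of yes-instances as advice, which forces it to find all of them. Our advice is an extremal value used in the same spirit. Oliveira~\cite{Oli13} turned $\NP$-properties into $\P$-properties by moving the certificate into the truth table. We also do this, but each certificate bit can halve the density, so we must compress the certificate first.

\paragraph{Weakening largeness}
Chow's conditional property~\cite{Cho11} is sparser than ours and rests on a stronger hypothesis. On the other hand, it takes no advice and contains a function in $\NP$. Williams pointed out that a uniform version of Chow's unconditional result would imply $\NEXP\not\subset\Ppoly$. Theorem~\ref{main} gives the converse, with logarithmic advice. Li, Ren, and Zhong~\cite[Section 1.5]{LRZ26} ask whether largeness is inherent in lower bound proofs and approach the question through proof complexity generators.

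\paragraph{Hardness condensation}
Buresh-Oppenheim and Santhanam~\cite{BS06} introduced the problem of turning a hard function into a relatively harder one on fewer variables. Korten~\cite{Kor21}, building on Je\v r\'abek~\cite{Jer04} and the tree of Goldreich, Goldwasser, and Micali~\cite{GGM86}, solved it with an $\NP$ oracle. He deduced the analogue of Corollary~\ref{highend} for ${\sf E}^{\NP}$ lower bounds. Lemma~\ref{tree} uses the same tree. What we add is that the resulting hard strings can be \emph{recognized} with logarithmic advice, with neither an oracle nor a separate certificate.

\paragraph{Near-maximum lower bounds}
The iterative win-win method of Chen, Lu, Oliveira, Ren, and Santhanam~\cite{CLORS23} has led to near-maximum circuit lower bounds for symmetric exponential time~\cite{CHR24} (see also~\cite{Li24}), for exponential-time Arthur--Merlin games with subexponential advice~\cite{CLL25}, and for ${\sf E}^{{\rm pr}{\sf MA}}/1$~\cite{RW26}. Lemma~\ref{winwin} follows Ren and Williams~\cite{RW26} in alternating between the Je\v r\'abek--Korten tree and a PCP. Their algorithm makes adaptive Merlin--Arthur queries and outputs one canonical hard function. Ours has no oracle and no prover, but it takes more advice and recognizes a set of hard functions. It does not give a new lower bound for a class of languages.

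\section{NEXP Lower Bounds and Almost-Natural Properties}\label{nexp}

This section proves Theorem~\ref{main}, followed by Theorem~\ref{noadvice} and Corollary~\ref{typical}.

\begin{reminder}{Theorem~\ref{main}}
Let $q$ be superpolynomial. Then $\NEXP\not\subset\Ppoly$ if and only if there is a constructive property of density $2^{-q(n)}$ that is useful against $\Ppoly$. The property can be taken to be decidable in time $2^{n^{o(1)}}$ with $n^{o(1)}$ bits of advice.
\end{reminder}

A nonempty property that depends on only $L$ bits of the truth table has density at least $2^{-L}$. So our goal is to recognize a nonempty set of hard strings that are very short compared with the available time. There are two steps. First we obtain a short irreducible string together with a long certificate (Lemma~\ref{tree}). Then we replace the certificate by a shortest description of it (Theorem~\ref{condense}). If this description is very short, we can afford to include it. If it is long, then it is itself the hard string we want.

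In the first step we try to compress a string $w$ along a tree. The attempt must get stuck if $w$ has high circuit complexity. Being stuck is a ${\sf coNP}$ condition, which we cannot check. Instead, the advice names the furthest point that \emph{any} attempt can reach, and we check only that this point has been reached.

\begin{lemma}\label{tree}
There is an integer $c\ge2$ such that the following holds. Let $T=2^t$, let $B\ge4$ be a power of two, and let $W\subseteq\bits^T$ be nonempty with $CC(w)>tB^c$ for all $w\in W$. Then there are integers $\mu,M$ with
\[B<\mu\le2B\le T\qquad\text{and}\qquad\mu\le M\le2T,\]
and a nonempty set $Z\subseteq\bits^M$, such that the first $\mu$ bits of every $z\in Z$ form an irreducible string. A fixed algorithm decides $Z$ in time $\poly(T)$, using $O(t)$ bits of advice and one membership query to $W$.
\end{lemma}

\begin{proof}
A tree of multiplexers shows that $CC(w)\le3T$ for all $w\in\bits^T$. The hypothesis forces $t\ge1$, and hence $4B\le tB^c<3T$. So $K=T/B$ is a power of two and $K\ge2$. Let $H:\bits^B\to\bits^{2B}$ be the map $G^B$.

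Number the nodes of a complete binary tree by $1,\ldots,2K-1$, so that node $i<K$ has children $2i$ and $2i+1$. For $0\le j<K$, a \emph{$j$-labeling} is a sequence $v_{j+1},\ldots,v_{2K-1}$ of $B$-bit strings with
\[v_Kv_{K+1}\cdots v_{2K-1}\in W\qquad\text{and}\qquad H(v_i)=v_{2i}v_{2i+1}\ \text{ for all }j<i<K.\]
A $(K-1)$-labeling exists because $W$ is nonempty.

We claim that no $0$-labeling exists. Suppose there were one, with leaves spelling $w\in W$. To compute a bit of $w$ from its $t$-bit address, start from the hard-wired string $v_1$. For each of the first $\log K$ address bits, apply $H$ and keep the half named by that bit. The remaining address bits select a position in the resulting leaf. Since $H$ has circuits of size $\poly(B)$, this gives $CC(w)\le tB^c$ for a constant $c$ depending only on $G$. That contradicts the hypothesis.

Let $j\ge1$ be least such that a $j$-labeling exists. Since $2j\ge j+1$, every $j$-labeling includes $v_{2j}$ and $v_{2j+1}$. Let $\mu$ be the least integer in $[B,2B]$ for which some $j$-labeling and some $u\in\bits^\mu$ satisfy
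\begin{equation}\label{stuck}
G^{2B-\mu}(u)=v_{2j}v_{2j+1}.
\end{equation}
The value $2B$ is feasible. The value $B$ is not, since setting $v_j=u$ would give a $(j-1)$-labeling. Hence $B<\mu\le2B$.

Let $Z$ be the set of all strings $u\,v_{j+1}\cdots v_{2K-1}$ such that $|u|=\mu$, the $v_i$ form a $j$-labeling, and \eqref{stuck} holds. This set is nonempty, and its strings have length $M=\mu+(2K-1-j)B\le2T$. If such a $u$ were equal to $G(u')$, then $u'$ and the same labeling would make $\mu-1$ feasible. So $u$ is irreducible. Given $(t,B,j,\mu)$ as advice, all conditions defining $Z$ can be checked directly.
\end{proof}

The second step rests on the classical observation that a shortest description cannot be compressed (see~\cite{LV08}). We combine a description $p$ with an irreducible string $u$ as follows. For an integer $b$, define
\[\langle u,p\rangle_b=\begin{cases}p&\text{if }|p|\ge b,\\ up&\text{if }|p|<b.\end{cases}\]

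\begin{lemma}\label{pack}
Let $b\ge L_0$, and let $u$ and $p$ be irreducible with $|u|\ge b^2$. Then $\langle u,p\rangle_b$ is hard and has length at least $b$.
\end{lemma}

\begin{proof}
The length bound is clear. If $|p|\ge b$, then $p$ is hard by Lemma~\ref{decoder}. Otherwise put $\mu=|u|$, so that $|p|<b\le\sqrt\mu\le\mu/\log\mu$. By Proposition~\ref{prefix} and Lemma~\ref{decoder},
\[CC(up)\ge CC(u)>\frac{\mu}{\log\mu-1}\ge\frac{\mu+\mu/\log\mu}{\log\mu}\ge\frac{|up|}{\log|up|}.\]
So $up$ is hard.
\end{proof}

\begin{theorem}[Condensation]\label{condense}
Let $T=2^t$, let $b\ge L_0$ be an integer, and let $W\subseteq\bits^T$ be nonempty with $CC(w)>tb^{3c}$ for all $w\in W$. Then there are a length $L$ with $b\le L\le2T$ and a nonempty set $Y\subseteq\bits^L$ consisting of hard strings. A fixed algorithm decides $Y$ in time $\poly(T)$, using $O(t)$ bits of advice and one membership query to $W$.
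\end{theorem}

\begin{proof}
Let $B$ be the power of two in $[b^2,2b^2)$. Since $B\le b^3$, Lemma~\ref{tree} applies and gives $\mu$, $M$ and $Z$. For a string $p$ with $|p|\le M$, write $z(p)=G^{M-|p|}(p)$. Let $\lambda$ be the least length of a string $p$ with $z(p)\in Z$. It exists because each member of $Z$ describes itself. Put $L=\lambda$ if $\lambda\ge b$, and $L=\mu+\lambda$ otherwise. In both cases $b\le L\le2T$. Let $Y$ be the set of $L$-bit strings accepted by the following test.

\begin{framed}
\noindent{\sc Test}$(y)$: Let $p$ be the last $\lambda$ bits of $y$. Compute $z(p)$, and let $u$ be its first $\mu$ bits.\\
\emph{Accept} if $z(p)\in Z$ and $y=\langle u,p\rangle_b$. Otherwise \emph{reject}.
\end{framed}

The test needs only $b$, $\lambda$ and the advice for $Z$, and it runs in time $\poly(T)$. The set $Y$ is nonempty by the choice of $\lambda$.

Suppose $y$ is accepted. The string $u$ is irreducible because $z(p)\in Z$. The string $p$ is also irreducible: if $p=G(p')$, then $z(p')=z(p)\in Z$ and $|p'|=\lambda-1$, contradicting the choice of $\lambda$. Since $\mu>b^2$, Lemma~\ref{pack} shows that $y$ is hard.
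\end{proof}

It remains to place these strings inside truth tables. For $Y\subseteq\bits^L$ with $L\le2^n$, let $Y[n]$ be the set of $n$-variable functions whose truth tables begin with a member of $Y$.

\begin{lemma}\label{embed}
Let $s$ be a size function and let $L$ be sufficiently large. Let $n$ be the largest integer with $s(n)\le L/\log L$. Then $n\to\infty$ as $L\to\infty$, and
\[L<2^n,\qquad L<s(n+1)^2,\qquad L\le(1+o(1))\,s(n+1)\log s(n+1).\]
If $Y\subseteq\bits^L$ is a nonempty set of hard strings, then $Y[n]$ contains at least a $2^{-L}$ fraction of the $n$-variable functions, and all its members have circuit complexity greater than $s(n)$.
\end{lemma}

\begin{proof}
The integer $n$ exists and tends to infinity because $s$ is nondecreasing and unbounded. Put $R=L/\log L$. Then $R<s(n+1)\le2^n/(n+1)<2^n/n$, which gives $L<2^n$. The other two bounds follow from $L\le R^2$ and $L=(1+o(1))R\log R$. Each member of $Y$ is a prefix of a $2^{-L}$ fraction of all truth tables. By Proposition~\ref{prefix}, each such table has complexity greater than $R\ge s(n)$.
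\end{proof}

\begin{proofof}{Theorem~\ref{main}}
If the property exists, then $\NEXP\not\subset\Ppoly$ by Theorem~\ref{williams}. Conversely, assume $\NEXP\not\subset\Ppoly$, and let ${\cal P}$ be the constructive useful property given by that theorem.

Fix $k\ge2$. For infinitely many $t$, the set $W={\cal P}_t$ is nonempty and all its members have complexity greater than $t^{1+6ck^2}$. Take a large such $t$, and apply Theorem~\ref{condense} with $b=t^{2k^2}$ to obtain $L$ and $Y$. Apply Lemma~\ref{embed} with $s(n)=n^k$ to obtain $n$. Since $L/\log L\ge\sqrt b=(t^k)^k$, we have $n\ge t^k$. We also have $L<(n+1)^{2k}$, which is at most $q(n)$ when $t$ is large enough. So $Y[n]$ has density at least $2^{-q(n)}$ and contains no function of complexity at most $n^k$.

To decide $Y[n]$, run {\sc Test} on the first $L$ bits of the input, answering its query with the algorithm for ${\cal P}$. This takes time $2^{O(t)}$ and $O(t)$ bits of advice, including the advice for ${\cal P}_t$. The algorithm and the hidden constants depend only on ${\cal P}$, and $t\le n^{1/k}$.

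Carry this out for $k=2,3,\ldots$, choosing each $t$ so large that the resulting values $n_2,n_3,\ldots$ are increasing. Let ${\cal Q}_{n_k}$ be the set $Y[n_k]$ obtained for $k$. For all other $n$, let ${\cal Q}_n$ contain every function. One further advice bit distinguishes the two cases. Then ${\cal Q}$ has density $2^{-q(n)}$ and is decidable in time $2^{n^{o(1)}}$ with $n^{o(1)}$ bits of advice. For each $k$, the lengths $n_k,n_{k+1},\ldots$ show that ${\cal Q}$ is useful against size $n^k$.
\end{proofof}

\begin{proofof}{Theorem~\ref{noadvice}}
Such an algorithm satisfies item 3 of Theorem~\ref{williams} by Proposition~\ref{prefix}, so it implies $\NEXP\not\subset\Ppoly$. For the converse we store the advice in the input length, as in~\cite{Wil16}. Let $A_0$ be the algorithm for $Y[n]$ in the preceding proof. It reads only the first $L$ input bits, and it does not depend on $k$ or $q$.

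\begin{framed}
\noindent$A(x)$: Let $N=|x|$, rejecting if $N<2$, and let $n=\lceil\log N\rceil$. Write $N-2^{n-1}$ in binary as $1\alpha$.\\
\emph{Accept} if $A_0$ with advice $\alpha$ accepts $x$ within $N$ steps. Otherwise \emph{reject}.
\end{framed}

This runs in polynomial time. Fix $q$ and $k\ge2$. The preceding proof gives infinitely many $n$, each with a set $Y\subseteq\bits^L$ and an advice string $\alpha$. For the large ones, $L\le\min\{q(n),2^{n-1}\}$, $|\alpha|\le n-2$, and $A_0$ halts within $2^{n-1}$ steps. Let $N$ be $2^{n-1}$ plus the integer with binary expansion $1\alpha$. At length $N$, the algorithm $A$ accepts exactly the strings that begin with a member of $Y$. They form at least a $2^{-q(n)}$ fraction, and each has complexity greater than $L/\log L\ge n^k$.
\end{proofof}

\begin{proofof}{Corollary~\ref{typical}}
Either alternative implies $\NEXP\not\subset{\cal C}$, by Theorem~\ref{main} and ${\cal C}\subseteq\Ppoly$. Conversely, suppose $\NEXP\not\subset{\cal C}$ and $\P\subseteq{\cal C}$. Hard-wiring circuit descriptions into ${\cal C}$-circuits for circuit evaluation shows that $\Ppoly={\cal C}$. So Theorem~\ref{main} applies.
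\end{proofof}

\section{Density Versus Circuit Size}

Theorem~\ref{condense} applies to any size bound, which gives the general tradeoff.

\begin{reminder}{Theorem~\ref{allsizes}}
There is a constant $d$ such that the following holds for every size function $s$ and every $\delta\in(0,1]$. If some constructive property is useful against size $s(\lceil\delta n\rceil)^d$, then some constructive property of density $2^{-(1+o(1))s(n+1)\log s(n+1)}$ is useful against size $s(n)$.
\end{reminder}

\begin{proof}
Put $d=6c+2$, and let ${\cal P}$ be the given property. Let $t$ be a large length at which it is useful, and set $\sigma=s(\lceil\delta t\rceil)$ and $b=\sigma^2$. Since $\sigma\ge\delta t$, we have $t\le\sigma^2$ and hence $tb^{3c}\le\sigma^d$. Theorem~\ref{condense} therefore applies to $W={\cal P}_t$ and gives $L\ge\sigma^2$ and $Y$.

Let $n$ be as in Lemma~\ref{embed}. Then $Y[n]$ has the required density and contains no function of complexity at most $s(n)$. Since $L/\log L\ge\sigma$, we have $n\ge\delta t$. So $Y[n]$ is decidable in time $2^{O(n)}$ with $O(n)$ bits of advice. Infinitely many values of $n$ arise in this way. Use one set $Y[n]$ for each of them, and accept every function at the other lengths.
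\end{proof}

\begin{proofof}{Corollary~\ref{highend}}
We may assume $\eps\le1$. Apply Theorem~\ref{allsizes} with $s(n)=\lfloor2^n/(2n)\rfloor$ and $\delta=\eps/(2d)$. For large $n$ we have $s(\lceil\delta n\rceil)^d\le2^{d(\delta n+1)}\le2^{\eps n}$.
\end{proofof}

We next record why $q$ must be superpolynomial in Theorems~\ref{main} and~\ref{uncond}. This is the argument of Razborov and Rudich. A length-doubling generator in $\Ppoly$ is \emph{subexponentially hard} if, for some $\gamma>0$ and all large seed lengths $m$, circuits of size $2^{m^\gamma}$ have distinguishing advantage less than $2^{-m^\gamma}$.

\begin{proposition}\label{limit}
Suppose a subexponentially hard generator exists. Then $\NEXP\not\subset\Ppoly$, yet for no constant $r$ is there a constructive property of density $2^{-n^r}$ useful against $\Ppoly$. The same holds for randomized properties running in time $\poly(N)$.
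\end{proposition}

\begin{proof}
If $\NP\subset\Ppoly$, then polynomial-size circuits recognize the range of the generator. So $\NP\not\subset\Ppoly$, and hence $\NEXP\not\subset\Ppoly$.

Assume $r\ge1$. Apply the construction of~\cite{GGM86} with a seed length that is a large polynomial in $n$ (see~\cite{RR97} and the proof of~\cite[Theorem 1]{Cho11}). This gives a constant $k$ and, for all large $n$, a distribution on $n$-variable functions of complexity at most $n^k$ whose truth tables fool circuits of size $2^{n^{r+1}}$ with error $2^{-n^{r+1}}$. At a length where the property is useful against size $n^k$, it distinguishes this distribution from uniform with advantage at least $2^{-n^r}$, using a circuit of size $2^{O(n)}$. This is a contradiction. For a randomized property, first reduce the error to $2^{-N}$ by repetition. The advantage is then at least $2^{-n^r-1}$.
\end{proof}

\section{Unconditional Almost-Natural Properties}\label{randomized}

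We now prove Theorems~\ref{uncond} and~\ref{uncond2}.

\begin{reminder}{Theorem~\ref{uncond}}
For every superpolynomial $q$, there is a randomized property of density $2^{-q(n)}$ that is useful against $\Ppoly$, runs in time $O(\min\{q(n),2^n\})$, and takes $n^{o(1)}$ bits of advice.
\end{reminder}

We no longer have a useful property to start from, so we start from exhaustive search. If a PCP for the search has a small circuit, then irreducibility has a short certificate that can be checked with randomness. If not, the PCPs themselves can serve as the set $W$ in Lemma~\ref{tree}. This gives a relatively faster way to certify longer irreducible strings, and we repeat.

\begin{definition}
A \emph{certifier} is a triple $(\Pi,\mu,\tau)$, where $\Pi$ is a nondeterministic program and $|\Pi|,\mu\le2^\tau$, such that the set of $\mu$-bit strings accepted by $\Pi$ within $2^\tau$ steps is nonempty and contains only irreducible strings. It is \emph{$\eta$-small} if $|\Pi|\le\mu^\eta$ and $\tau\le\mu^2$.
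\end{definition}

\begin{lemma}\label{winwin}
For every $\eta\in(0,1)$ there is an integer $C\ge3$ such that, for infinitely many $\mu$, there are an $\eta$-small certifier $(\Pi,\mu,\tau)$, a string $u\in\bits^\mu$, and a proof $\pi$ with $CC(\pi)\le\mu^C$ for which $V^\pi(\Pi,u,\tau)$ accepts with probability $1$.
\end{lemma}

\begin{proof}
A constant-size program decides irreducibility by trying all preimages. With $\tau=\mu^2$, it is an $\eta$-small certifier for every large $\mu$. Begin with this certifier at an arbitrarily large $\mu$, and repeat the following step. The integer $\kappa$ is fixed below.

Given an $\eta$-small certifier $(\Pi,\mu,\tau)$, put $t=a\tau+1$ and
\[W=\bigl\{\pi\,u\,0^{2^{a\tau}-\mu}\ :\ |\pi|=2^{a\tau},\ |u|=\mu,\ \Pr[V^\pi(\Pi,u,\tau)\text{ accepts}]=1\bigr\}\subseteq\bits^{2^t}.\]
This set is nonempty. It is decidable in time $2^{O(\tau)}$ by enumerating the coins of $V$. Let $B$ be the power of two in $[\mu^\kappa,2\mu^\kappa)$.

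Suppose some $w\in W$ has $CC(w)\le tB^c$. Then its prefix $\pi$ has $CC(\pi)\le(a\mu^2+1)(2\mu^\kappa)^c\le\mu^{c\kappa+3}$. In this case we stop, and the conclusion holds with $C=c\kappa+3$.

Otherwise Lemma~\ref{tree} gives an integer $\mu'>\mu^\kappa$ and a nonempty set $Z$ whose members have irreducible $\mu'$-bit prefixes. Let $\Pi'$ be the program that extends its $\mu'$-bit input by guessing and accepts if the result is in $Z$. It consists of fixed code, the triple $(\Pi,\mu,\tau)$, and the advice for $Z$. Thus $|\Pi'|=O(|\Pi|+\tau)=O(\mu^2)$. The running time of $\Pi'$, its length, and $\mu'$ are all at most $2^{e\tau}$ for an absolute integer constant $e$. In particular $e$ does not depend on $\kappa$, because the time and advice bounds of Lemma~\ref{tree} depend only on $t$, and $\mu'\le2^t$. So $(\Pi',\mu',\tau')$ is a certifier for $\tau'=e\tau$.

Fix $\kappa=\max\{2e,\lceil3/\eta\rceil\}$. Since $\mu$ is large, we have $|\Pi'|\le\mu^3\le(\mu')^\eta$ and $\tau'\le e\mu^2\le(\mu')^2$. So the new certifier is $\eta$-small. Moreover,
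\[\frac{\tau'}{\log\mu'}\le\frac e\kappa\cdot\frac\tau{\log\mu}\le\frac12\cdot\frac\tau{\log\mu}.\]
Every certifier has $\tau/\log\mu\ge1$, so the process stops after finitely many steps. The final $\mu$ is at least the initial one, which was arbitrarily large.
\end{proof}

Next we absorb the certificate into the hard string, as in Theorem~\ref{condense}. A randomized verifier has no sharp boundary between valid and invalid certificates, so a shorter description could yield a certificate that is nearly valid. We handle this by letting the acceptance threshold depend on the length of the description. Sliding thresholds are a familiar device for promise problems (see, for example,~\cite{Gol11}).

\begin{theorem}\label{randtest}
There is a probabilistic algorithm {\sc RTest} such that for every $\eps\in(0,1)$ there is a constant $C'$ with the following property. For infinitely many $L$, there is an advice string of length at most $L^\eps$, which determines $L$, with which {\sc RTest} runs in time $L^{C'}$ on $L$-bit inputs and
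\begin{compactitem}
\item accepts some $L$-bit string with probability at least $2/3$, and
\item accepts every $L$-bit string that is not hard with probability at most $1/3$.
\end{compactitem}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{winwin} with $\eta=\eps/3$, and take a resulting certifier $(\Pi,\mu,\tau)$ with $\mu$ large. Put $M=\mu^{C+1}$. Read a string $z\in\bits^M$ as a $\mu$-bit string $u$ followed by a padded description of a circuit $D$ on $a\tau$ inputs. There is room to describe any such circuit of size $\mu^C$. Let $\rho(z)$ be the probability that $V(\Pi,u,\tau)$ accepts when $D$ answers its queries, with $\rho(z)=0$ if the description is malformed. One trial of this experiment takes time $\poly(M)$. We have:
\begin{compactenum}
\item[(i)] some $z$ has $\rho(z)=1$, by Lemma~\ref{winwin};
\item[(ii)] if $\rho(z)\ge1/2$, then the first $\mu$ bits of $z$ are irreducible, by the soundness of $V$.
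\end{compactenum}

As before, write $z(p)=G^{M-|p|}(p)$. Define
\[\theta_i=\frac12+\frac{i+1}{2M+2}\qquad(-1\le i\le M).\]
Let $\lambda\ge0$ be least such that some $p\in\bits^\lambda$ has $\rho(z(p))\ge\theta_\lambda$. By (i), $\lambda$ exists and is at most $M$. Put $b=\lfloor\sqrt\mu\rfloor$. Let $L=\lambda$ if $\lambda\ge b$, and $L=\mu+\lambda$ otherwise. The advice is $(\Pi,\mu,\tau,M,\lambda)$.

\begin{framed}
\noindent{\sc RTest}$(y)$: Let $p$ be the last $\lambda$ bits of $y$. Compute $z(p)$, and let $u$ be its first $\mu$ bits.\\
If $y\ne\langle u,p\rangle_b$, \emph{reject}.\\
Use $O(M^2)$ trials to estimate $\rho(z(p))$, with error below $1/(4M+4)$ with probability at least $2/3$.\\
\emph{Accept} if the estimate is at least $(\theta_{\lambda-1}+\theta_\lambda)/2$. Otherwise \emph{reject}.
\end{framed}

A string $p$ attaining the definition of $\lambda$ gives an input that is accepted with probability at least $2/3$.

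Now suppose $y$ is accepted with probability greater than $1/3$. Then $y=\langle u,p\rangle_b$ and $\rho(z(p))\ge\theta_{\lambda-1}\ge1/2$. By (ii), $u$ is irreducible. If $p=G(p')$, then $|p'|=\lambda-1$ and $\rho(z(p'))=\rho(z(p))\ge\theta_{\lambda-1}$, contradicting the choice of $\lambda$. So $p$ is irreducible too, and $y$ is hard by Lemma~\ref{pack}.

Finally, $L\ge\lfloor\sqrt\mu\rfloor$, so infinitely many lengths $L$ arise. The advice has length $O(\mu^{\eps/3})$, which is at most $L^\eps$ for large $\mu$. The running time is $\poly(M)\le L^{C'}$, where $C'$ depends only on $\eps$.
\end{proof}

\begin{proofof}{Theorem~\ref{uncond2}}
We may assume $\eps<1$. Apply Theorem~\ref{randtest} with $\eps/2$. For each large $L$ it provides, let $n$ be as in Lemma~\ref{embed}, keeping one $L$ for each $n$ that arises. On $n$-variable functions, run {\sc RTest} on the first $L$ bits. At all other lengths, accept everything.

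At the chosen lengths, at least a $2^{-L}$ fraction of the functions are accepted with probability at least $2/3$. A function of complexity at most $s(n)\le L/\log L$ has an $L$-bit prefix that is not hard, so it is accepted with probability at most $1/3$. The bounds on density, time and advice follow from the bounds on $L$ in Lemma~\ref{embed}.
\end{proofof}

\begin{proofof}{Theorem~\ref{uncond}}
For each $k\ge2$, apply Theorem~\ref{randtest} with $\eps=1/k^2$, and let $C'_k\ge1$ be its constant. Take one of the resulting lengths $L$, and let $n_k$ be given by Lemma~\ref{embed} for $s(n)=n^k$. Since $L<(n_k+1)^{2k}$, we can choose $L$ so large that $L^{C'_k}\le\min\{q(n_k),2^{n_k}\}$ and the sequence $n_2,n_3,\ldots$ is increasing.

At length $n_k$, run {\sc RTest} on the first $L$ bits. At all other lengths, accept everything. As in the preceding proof, the density at $n_k$ is at least $2^{-L}\ge2^{-q(n_k)}$, and every function of complexity at most $n_k^k$ is accepted with probability at most $1/3$. The advice at $n_k$ has length at most $1+(n_k+1)^{2/k}$, so it is $n^{o(1)}$ overall.
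\end{proofof}

\section{Conclusion}

A proof of $\NEXP\not\subset\Ppoly$ must yield a property that is constructive, useful, and short of the Natural Proofs barrier only by the gap between $2^{-n^{\omega(1)}}$ and $2^{-n^{O(1)}}$. Randomized properties of this kind already exist. Several questions remain.

\smallskip
$\bullet$ \emph{Is there a deterministic constructive property of density $2^{-q(n)}$ useful against ${\sf ACC}^0$, for every superpolynomial $q$?} Corollary~\ref{typical} does not settle this, because of the case $\P\not\subset{\sf ACC}^0$. The circuit built in Lemma~\ref{tree} has large depth, so our argument needs hardness against unrestricted circuits.

\smallskip
$\bullet$ \emph{Can the advice be removed on inputs of length $2^n$?} We retain the logarithmic advice of~\cite{Wil16}. Even if the original property takes none, our test must be told where compression gets stuck and how long a shortest description is.

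\smallskip
$\bullet$ \emph{Can the set $Y$ in Theorem~\ref{condense} be made a singleton?} A nondeterministic machine could then guess the unique hard string and read off its bits. This would turn properties useful against exponential size into exponential lower bounds for nondeterministic exponential time.

\end{document}
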